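\documentclass[aps,onecolumn,amssymb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\En}{\mathcal{E}}
\begin{document}
\title{Dynamics of interacting DNA bubbles: Fork homogenization and the
quantum Coulomb problem as an exact scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poland-Scheraga dynamics of an infinite DNA homopolymer in
which every base pair can open and close, so that bubbles nucleate, split
and merge. For every loop exponent $c>2$ we prove that, at and just below
the melting temperature, large bubbles are governed by the repulsive Coulomb
Hamiltonian known from the one-bubble approximation. The remaining degrees
of freedom renormalize the diffusion constant of a zipper fork. This
constant obeys a variational formula and stays finite for $c\le3$, where the
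jumps of a fork have infinite variance. For $2<c<4$, which includes the
value $c=2.12$, we obtain the complete scaling function of the base pair
autocorrelation. At melting this proves the predicted decay $t^{1-c/2}$ for
interacting bubbles and determines its amplitude.
\end{abstract}
\maketitle

\section{Introduction}

Thermal motion opens single-stranded bubbles in the DNA double helix. Their
dynamics can be followed through the fluorescence of a tagged base pair
\cite{ALK}. In the Poland-Scheraga model a bubble of size $n$ carries an
entropic factor $n^{-c}$, and melting is of first order when $c>2$
\cite{PS}. Excluded volume between a bubble and the rest of the chain gives
$c\approx2.12$ \cite{KMP}.

Most dynamical theories keep one bubble, whose size changes in unit steps
\cite{HM}. Fogedby and Metzler mapped the resulting Fokker-Planck equation
onto the quantum Coulomb problem and derived lifetimes and correlations
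\cite{FM}. Exact solutions of the same equation are given in
Refs.~\cite{Lin,KN}, the second of which also follows the bubble position;
see Ref.~\cite{GCN} for a recent treatment. Bar, Kafri and Mukamel predicted
from the one-bubble picture that the base pair autocorrelation decays as
$t^{1-c/2}$ at the melting temperature $T_m$ \cite{BKM1}.

A long chain contains many bubbles, which split and merge \cite{KLS,BKM2}.
Simulations of such a chain support the predicted exponent at large $c$, but
show deviations near $c=2$ that were attributed to finite size \cite{BKM2}.
The issue is delicate. When a fork meets the next bubble it jumps across it,
and at $T_m$ this jump has infinite variance for $c\le3$. It is thus not
evident that a diffusion equation applies at $c=2.12$.

In probability theory the many-bubble model is known as the reversible
nearest particle system \cite{GL}. Liggett found the exponent of its
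spectral gap under a second moment condition \cite{L89}, and gave separate
necessary and sufficient conditions for algebraic relaxation at criticality
\cite{L91}. Schinazi proved that a single critical fork diffuses, by a
method that uses square integrable jumps \cite{Sch}. Bernardin and Toninelli
treated finite chains with $1<c<2$ \cite{BT}. To our knowledge, no scaling
limit of the time correlations has been established.

Here we derive this limit from the many-bubble dynamics. We use the
variational approach to convergence of Dirichlet forms \cite{Mosco},
two-scale limits \cite{All}, and correctors and closed forms in the spirit
of Refs.~\cite{KV,Var}. The infinite variance is handled by locating a fork
with a hierarchical Hausdorff content. In Sec.~\ref{model} we define the
model and state the result. Section~\ref{fork} treats one fork, and
Sec.~\ref{many} completes the proof. We evaluate the correlations in
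Sec.~\ref{disc} and conclude in Sec.~\ref{summ}.

\section{\label{model}Dynamic model for interacting bubbles}

Let $\eta\subset\mathbb Z$ be the set of closed pairs, or \emph{contacts},
and let $\eta(x)$ be its indicator. Two consecutive contacts $a<b$ bound a
\emph{gap} $(a,b)$ of length $b-a$. As in Ref.~\cite{FM}, a bubble of
$m\ge1$ open pairs has weight $\sigma_0e^{-m\gamma/k_BT}(1+m)^{-c}$. We
assume $0<\sigma_0\le1$ and $c>2$. Up to a factor fixed by the chain length,
a gap of length $n$ then has weight $\lambda K(n)$, where
\begin{equation}
K(1)=1/Z,\qquad K(n)=\kappa n^{-c}\ \ (n\ge2),\qquad
\kappa=\sigma_0/Z,\qquad \lambda=Ze^{\gamma/k_BT},
\end{equation}
and $Z$ normalizes $K$. Melting occurs at $\lambda=1$. For $\lambda\ge1$,
that is $T\le T_m$, the equilibrium state is the stationary renewal process
with gap distribution
\begin{equation}
p(n)=\lambda K(n)e^{-Fn},\qquad \textstyle\sum_np(n)=1 .
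\end{equation}
Its contact density $\rho_F$ tends to $\rho=1/\sum_nnK(n)>0$ at melting, and
$F\simeq\rho(\lambda-1)\propto T_m-T$.

Each contact opens at rate one. An open pair at distances $l$ and $r$ from
the nearest contacts closes at rate $\lambda K(l)K(r)/K(l+r)$. These rates
obey detailed balance. We define the equilibrium dynamics $\eta_t$ by the
Dirichlet form
\begin{equation}
\En(f)=\E\sum_{x\in\eta}(\nabla_xf)^2,\qquad
\nabla_xf=f(\eta\setminus x)-f(\eta),
\end{equation}
closed from the local functions, which depend on finitely many sites. The
base pair autocorrelation is $C(t)=\Cov(\eta_0(0),\eta_t(0))$.

We write $\alpha=c-1$, $\mu=c/2$ and $\bar p(n)=\sum_{j>n}p(j)$. The renewal
function $u(n)$ is the probability of a contact at $n\ge0$ given one at $0$;
we set $u(n)=0$ for $n<0$. The sign $\lesssim$ hides constants that do not
depend on the length scales.

The scaling limit is
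\begin{equation}
L\to\infty,\qquad FL\to-2\epsilon,\qquad \epsilon\le0. \label{limit}
\end{equation}
It includes the case $T=T_m$. In units of $L$, long gaps have asymptotic
intensity $N_L\,d\Lambda$ on the half plane $\Omega=\{a<b\}$, where
\begin{equation}
N_L=\kappa\rho L^{2-c},\qquad
d\Lambda=(b-a)^{-c}e^{2\epsilon(b-a)}\,da\,db .
\end{equation}
We observe them through $O_g=\sum_{(a,b)}g(a/L,b/L)$, with
$g\in C_c^\infty(\Omega)$ and the sum taken over all gaps.

The Hamiltonian of Ref.~\cite{FM} is
\begin{equation}
H=-\frac12\frac{d^2}{dx^2}+\frac{\mu(\mu+1)}{2x^2}-\frac{\mu\epsilon}{x}
+\frac{\epsilon^2}{2}. \label{ham}
\end{equation}
Let $\Psi_k$ be its scattering states, of energy $(k^2+\epsilon^2)/2$ and
normalized to $\delta(k-k')$. Let $P_s$ be the following semigroup on
$\Omega$. The size $x=b-a$ has transition density
$e^{\epsilon(x-x_0)}(x_0/x)^\mu e^{-sH}(x,x_0)$, and the center $y=(a+b)/2$
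makes an independent Gaussian displacement of variance $s/4$.

\medskip\noindent\textbf{Theorem.} \emph{Let $c>2$. The constant $D$ of
Eq.~(\ref{D}) satisfies $\rho^{-2}\le D<\infty$. In the limit (\ref{limit}),
for all $t>0$ and $g,g'\in C_c^\infty(\Omega)$,}
\begin{equation}
N_L^{-1}\Cov\big(O_g(\eta_0),O_{g'}(\eta_{L^2t})\big)\to
\int g\,P_{4Dt}\,g'\,d\Lambda . \label{main1}
\end{equation}
\emph{If $2<c<4$, then also}
\begin{equation}
N_L^{-1}C(L^2t)\to\rho^2\,\mathcal G_\epsilon(4Dt), \label{main2}
\end{equation}
\emph{where}
\begin{equation}
\mathcal G_\epsilon(s)=\int_{-\infty}^\infty\frac{dQ}{\pi}\int_0^\infty dk\,
e^{-s(Q^2+k^2+\epsilon^2)/2}\mathcal A(k,Q)^2,\qquad
\mathcal A(k,Q)=\int_0^\infty x^{-\mu}e^{\epsilon x}\,
\frac{\sin Qx}{Q}\,\Psi_k(x)\,dx . \label{G}
\end{equation}

\section{\label{fork}Single fork analysis}

\subsection{Effective diffusion constant}

A fork at $T_m$ is a sequence of contacts $x_0<x_1<\cdots$ with no contact
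to its left. The gaps $\ell_i=x_i-x_{i-1}$ are independent with law $K$.
Opening $x_i$ acts on the gap sequence by a map $\tau_i$. Here $\tau_0$ is
the shift, and for $i\ge1$ the map $\tau_i$ merges $\ell_i$ and
$\ell_{i+1}$. Since $K*K\lesssim K$, composition with $\tau_i$ is bounded on
$L^2$.

A \emph{form} is a sequence $\omega=(\omega_i)_{i\ge0}$ of functions of the
gaps with $\|\omega\|^2=\sum_i\E\omega_i^2<\infty$. We think of $\omega_i$
as the displacement of the fork when $x_i$ opens. The form is \emph{closed}
if the order of two openings is irrelevant:
\begin{equation}
\omega_j+\omega_i\circ\tau_j=\omega_i+\omega_{j-1}\circ\tau_i,\qquad i<j.
\label{closed}
\end{equation}
We call $\rho\E\omega_0$ its \emph{flux}, and define
\begin{equation}
D=\inf\{\|\omega\|^2:\ \omega\text{ closed},\ \rho\E\omega_0=1\}. \label{D}
\end{equation}
Jensen's inequality gives $D\ge\rho^{-2}$. The displacement of $x_0$ itself
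is $(\ell_1,0,0,\dots)$, whose norm is infinite for $c\le3$. We therefore
need a fork position that is insensitive to small isolated groups of
contacts.

\subsection{\label{mass}Coarse-grained length of a helical segment}

Fix $\delta>0$ small in terms of $\alpha$, and then a large integer $m_0$.
Set $B_k=\lceil m_k^\delta\rceil$ and $m_{k+1}=B_km_k$. Partition
$\mathbb Z$ into nested blocks, those of level $k$ having length $m_k$. The
offset at each level is uniformly random and independent of $\eta$. This
grid is stationary, and almost surely every finite set lies in some block.
Since $\sum_kB_k^{-\delta}<\infty$, there are numbers $h_k$ with
\[
h_{k+1}=(B_k-B_k^{1-\delta})h_k,\qquad h_k/m_k\downarrow1 .
\]
Put $M(\emptyset)=0$, and $M(A)=h_0$ for a nonempty subset $A$ of a level
$0$ block. For a subset of a level $k+1$ block with sub-blocks $J$, put
\begin{equation}
M(A)=\min\Big\{h_{k+1},\ \sum_JM(A\cap J)\Big\}. \label{M}
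\end{equation}
This is consistent because $h_k$ increases. By induction $M$ is increasing,
$M(A)\ge|A|$, and the increment $M(A)-M(A\setminus x)$ lies in $[0,h_0]$.
Sums and truncations of increasing submodular functions are submodular, so
this increment does not increase when $A\ni x$ is enlarged. We call $x$
\emph{pivotal} for $A$ if the increment is positive. The next two estimates
hold for every grid, uniformly in small $F\ge0$.

(i) Call a level $k$ block $J$ \emph{deficient} if $M(\eta\cap J)<h_k$. Let
$q_k$ be the supremum of the probability of this event over renewal
processes started to the left of $J$. It also bounds the equilibrium
probability. Since $u\le1$, the block is empty with probability at most
$\sum_{i\ge m_k}\bar p(i)\lesssim m_k^{1-\alpha}$, which bounds $q_0$.

A deficient block of level $k+1$ has more than $B_k^{1-\delta}$ deficient
sub-blocks, hence two nonadjacent ones $J<J'$. Either the block following
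$J$ is empty, or the process renews at its first contact. Thus
$q_{k+1}\lesssim B_k^2(q_k^2+m_k^{1-\alpha})$. For $\delta$ small and $m_0$
large, induction gives
\begin{equation}
q_k\le m_k^{-(\alpha-1)/2}. \label{q}
\end{equation}

(ii) Call a contact \emph{$k$-pivotal} if it is pivotal for $\eta\cap J$,
where $J$ is its level $k$ block. Let $\pi_k$ be the supremum over $x$ of
the probability of this event given $x\in\eta$. By Eq.~(\ref{M}), a
$(k+1)$-pivotal contact is $k$-pivotal, and more than $B_k^{1-\delta}-1$ of
the other sub-blocks are deficient.

Condition on $\eta\cap J$. Each of the two gaps leaving $J$ is longer than
$B_k^{1-\delta}m_k/4$ with probability at most
$\bar p(B_k^{1-\delta}m_k/4)/\bar p(m_k)\lesssim B_k^{-\alpha(1-\delta)}$.
If neither is, some sub-block lying entirely beyond these gaps is deficient,
which has probability at most $B_kq_k$. Hence
$\pi_{k+1}\le B_k^{-\alpha(1-2\delta)}\pi_k$, and since $\alpha>1$,
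\begin{equation}
\pi_k\lesssim m_k^{-\alpha(1-2\delta)}\lesssim m_{k+1}^{-1-\delta}.
\label{pi}
\end{equation}

Return to the fork and write $A_k=\{x_0,\dots,x_{k-1}\}$. Suppose that
$m_j\le\min(i,k-1-i)<m_{j+1}$. Then the level $j$ block of $x_i$ lies within
$[x_0,x_{k-1}]$, and $x_i$ can be pivotal for $A_k$ only if it is
$j$-pivotal. Averaging also over the grid, we obtain
\begin{equation}
\Pr(x_i\text{ is pivotal for }A_k)\lesssim
(1+i)^{-1-\delta}+(k-i)^{-1-\delta}. \label{piv}
\end{equation}
Now define
\begin{equation}
\omega^0_i=\E_{\rm grid}\lim_{k\to\infty}
\big[M(A_k)-M(A_k\setminus x_i)\big]. \label{om0}
\end{equation}
The limit exists by monotonicity. As a limit of increments of set functions,
$\omega^0$ is closed. By Eq.~(\ref{piv}) its norm is finite.

To find its flux, remove the contacts of a level $n$ block $J$ from left to
right and add the increments. By stationarity, $\E M(\eta\cap J)/m_n$ equals
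$\rho$ times the mean increment of $x_0$ for a fork cut off at the right end
of the level $n$ block of $x_0$. As $n\to\infty$ this tends to
$\rho\E\omega^0_0$. By Eq.~(\ref{q}) it also tends to one. Thus $\omega^0$
has unit flux, and $D<\infty$.

\subsection{Local correctors}

For a function $\chi$ of the gaps let $(\nabla\chi)_i=\chi\circ\tau_i-\chi$.
We claim that every closed form $\omega$ of zero flux is a norm limit of
forms $\nabla\chi$, with $\chi$ a finitely supported function of finitely
many gaps. Since such gradients are closed and have zero flux, it follows
that
\begin{equation}
D=\inf_\chi\|\omega^0+\nabla\chi\|^2 . \label{Dloc}
\end{equation}

To prove the claim, take a large integer $R$ and set
\[
\chi_R=-\sum_{k\ge0}t_k\,\omega_0\circ\tau_0^k,\qquad
t_k=\big(1-M(A_k)/R\big)_+ .
\]
We have $t_0=1$, and $t_k=0$ for $k\ge R$. We keep the grid fixed when $x_i$
opens. Averaging over it afterwards gives a function of the gaps alone and
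can only reduce the errors below. Equation~(\ref{closed}) and summation by
parts give $(\nabla\chi_R)_i=\omega_i-U_i-V_i$, where
\[
U_i=\sum_{k=1}^i(t_{k-1}-t_k)\,\omega_{i-k}\circ\tau_0^k,\qquad
V_i=\sum_{i<k\le R+1}r_{ik}\,\omega_0\circ\tau_0^k ,
\]
and $r_{ik}$ is the increase of $t_k$ when $x_i$ is removed from $A_k$. In
each term the coefficient depends only on $A_k$ and the grid. It is
therefore independent of the factor that it multiplies.

The weights $t_{k-1}-t_k$ lie in $[0,h_0/R]$ and sum to one. Treating
$i-k\le N$ and $i-k>N$ separately, the Cauchy-Schwarz inequality gives
\[
\|U\|^2\le\frac{2(N+1)h_0}{R}\|\omega\|^2+2\sum_{j>N}\E\omega_j^2 .
\]
Hence $\|U\|\to0$ as $R\to\infty$.

Next, $0\le r_{ik}\le h_0/R$, and $r_{ik}=0$ unless $x_i$ is pivotal for
$A_k$. Equation~(\ref{piv}) and the triangle inequality give
$\E V_i^2\lesssim(1+i)^{-1-\delta}$, uniformly in $R$. Moreover $r_{ik}$ is
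nonincreasing in $k$, because $\min(M,R)$ is submodular. Summation by parts
then gives
\[
|V_i|\le\frac{h_0}{R}\max_{k\le R+1}
\Big|\sum_{j=i+1}^k\omega_0\circ\tau_0^j\Big| .
\]
Since $\E\omega_0=0$, this tends to zero in $L^2$, by the ergodic theorem
and its $L^2$ maximal inequality. Dominated convergence in $i$ gives
$\|V\|\to0$.

It remains to localize a function $\chi\in L^2$ with
$\|\nabla\chi\|<\infty$. Let $\chi^N=\E[\chi|\ell_1,\dots,\ell_N]$. Then
$(\nabla\chi^N)_i$ vanishes for $i>N$, and for $i\le N$
\[
(\nabla\chi^N)_i=\E[(\nabla\chi)_i|\ell_1,\dots,\ell_{N+1}]
+\chi^{N+1}-\chi^N .
\]
The martingale increments are square summable, so
$(N+1)\E(\chi^{N+1}-\chi^N)^2\to0$ along a subsequence. Along it
$\nabla\chi^N\to\nabla\chi$. Finally, approximate $\chi^N$ in $L^2$ by
finitely supported functions of $N$ gaps. The $N+1$ components of the
gradient converge as well, which proves the claim.

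\section{\label{many}Case of many bubbles}

For a centered observable $X$ and $\beta>0$, the spectral theorem gives
\begin{equation}
\int_0^\infty e^{-\beta t}\,\E[X(\eta_0)X(\eta_{L^2t})]\,dt=
\sup_f\big\{2\E[Xf]-\beta\Var f-L^2\En(f)\big\}, \label{res}
\end{equation}
where $f$ ranges over centered local functions. We shall find the limit of
the right side. Call a sequence $f=f_L$ of such functions \emph{admissible}
if $\Var f+L^2\En(f)=O(N_L)$.

\subsection{\label{lower}Lower bounds on variance and dissipation}

For an admissible sequence define
\[
g_L(a,b)=\E[f\,|\,(a,b)\text{ is a gap}],\qquad
\varphi_a(n)=g_L(a,a+n)-\E[f\,|\,a\in\eta].
\]
The subtracted term is at most $(\Var f/\rho_F)^{1/2}$ in modulus, so it
tends to zero uniformly. Write
$(\mathsf p\varphi)(n)=\sum_jp(j)\varphi(n+j)$ and
$\psi_a=\varphi_a-\mathsf p\varphi_a$. Then
\begin{equation}
\rho_F\sum_{a,n}p(n)\varphi_a(n)^2\le\Var f,\qquad
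\rho_F\sum_{a,n}p(n)\psi_a(n)^2\le\En(f). \label{bessel}
\end{equation}
The first bound is Bessel's inequality for the orthogonal variables
$\eta(a)\varphi_a(\text{length of the gap after }a)$. The second is Jensen's
inequality, since $-\psi_a(b-a)$ is the mean of $\nabla_bf$ given the gap
$(a,b)$.

Regard $g_L$ as a step function of $(a/L,b/L)$. By Eq.~(\ref{bessel}), along
a subsequence it converges weakly on compact subsets of $\Omega$ to some
$g$. We show that
\begin{equation}
\liminf\frac{\Var f}{N_L}\ge\int g^2d\Lambda,\qquad
\liminf\frac{L^2\En(f)}{N_L}\ge D\int|\nabla g|^2d\Lambda, \label{liminf}
\end{equation}
where $|\nabla g|^2=(\partial_ag)^2+(\partial_bg)^2$. The first inequality
follows from weak lower semicontinuity.

For the second, let $w\in C_c^\infty(\Omega)$. Let $\omega$ be a form with
finitely many nonzero components, each a bounded function of finitely many
gaps. For a gap $(a,b)$, let $x_0=b<x_1<\cdots$ be the contacts to its right
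and $\ell^b$ their gap sequence. Define the test field
\[
[w\omega]^+(\eta,x)=\sum_{(a,b)}w(a/L,b/L)\sum_i\omega_i(\ell^b)\,
\mathbf 1_{x=x_i}.
\]
Define $\ell^a$ and $[w\omega]^-$ at the left fork by reflection. Give
fields the scalar product $N_L^{-1}\E\sum_{x\in\eta}$. Two different gaps in
the supports of the test functions occur with probability $O(N_L^2)$. Scalar
products of test fields therefore tend to
$\langle\omega,\omega'\rangle\int ww'd\Lambda$ for equal signs, and to zero
for opposite signs.

Pass to a further subsequence on which the products of $L\nabla f$ with all
test fields converge. By the Riesz theorem the limits are represented by
form-valued functions $\Xi^\pm(a,b)$, and
\begin{equation}
\int\big(\|\Xi^+\|^2+\|\Xi^-\|^2\big)d\Lambda\le\liminf L^2\En(f)/N_L .
\label{Xi}
\end{equation}

(i) \emph{The forms $\Xi^\pm(a,b)$ are closed.} For $i<j$ we have
\[
\nabla_{x_j}f(\eta)+\nabla_{x_i}f(\eta\setminus x_j)=
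\nabla_{x_i}f(\eta)+\nabla_{x_j}f(\eta\setminus x_i).
\]
Multiply by $Lw/N_L$ and by the indicator of a cylinder event that fixes the
first $k>j$ entries of $\ell^b$. Sum over gaps and take the expectation.
Removing a contact maps this cylinder bijectively onto another one, and the
ratio of their weights converges to its value at $F=0$. If $i=0$, the fork
$b$ also moves by a fixed amount, which changes $w\,p(b-a)$ by $o(L^{-c})$
on a compact subset of $\Omega$. The limit is Eq.~(\ref{closed}) for $\Xi^+$,
tested against $w$ and the cylinder. Hence $\Xi^+$ is closed almost
everywhere, and so is $\Xi^-$ by reflection.

(ii) \emph{Their fluxes are $\partial_bg$ and $-\partial_ag$.} Take
$\omega=(1,0,\dots)$ and put $W_a(n)=w(a/L,(a+n)/L)\,p(n)$, with $W_a(n)=0$
for $n\le0$. The product of $L\nabla f$ with $[w\omega]^+$ is
\[
-\frac{L\rho_F}{N_L}\sum_{a,n}W_a(n)\psi_a(n)=
\frac{\rho_F}{N_L}\sum_{a,n}p(n)\varphi_a(n)
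\Big\{\frac{L}{p(n)}\sum_jp(j)\,[W_a(n-j)-W_a(n)]\Big\}.
\]
The brace vanishes unless $|a|\lesssim L$ and $n\gtrsim L$. Let $\Lambda'$
be the density of $\Lambda$. Since $K$ has finite mean, the brace converges
uniformly for bounded $n/L$ to $-\partial_b(w\Lambda')/(\rho\Lambda')$. For
large $n/L$ it is $O(L^{2-c})$, because
$p(j)p(n-j)/p(n)=\lambda K(j)K(n-j)/K(n)$. Therefore
\[
\int w\,\rho\E\Xi_0^+\,d\Lambda=-\int g\,\partial_b(w\Lambda')\,da\,db,
\]
that is, $\rho\E\Xi_0^+=\partial_bg$ weakly. Reflection gives
$\rho\E\Xi_0^-=-\partial_ag$.

By Eq.~(\ref{D}), $\|\Xi^+\|^2+\|\Xi^-\|^2\ge D|\nabla g|^2$. With
Eq.~(\ref{Xi}) this proves Eq.~(\ref{liminf}).

\subsection{Coupling to a tagged base pair}

Let $\mathcal W$ be the space of functions with
$\int(g^2+|\nabla g|^2)d\Lambda<\infty$. Such a function vanishes at $x=0$,
since $x^{-c}$ is not integrable there. Hardy's inequality then bounds
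$\int_{x<1}g^2x^{-2}d\Lambda$ by the squared norm. Cutting off near $x=0$
and at infinity shows that $C_c^\infty(\Omega)$ is dense in $\mathcal W$.
The same bound shows that $g\mapsto\int_{a<0<b}g\,d\Lambda$ is continuous on
$\mathcal W$ when $\int_0^1x^{3-c}dx<\infty$, that is, when $c<4$.

For $c<4$ we now prove that, along the subsequence above,
\begin{equation}
N_L^{-1}\Cov(\eta(0),f)\to-\rho\int_{a<0<b}g\,d\Lambda . \label{tag}
\end{equation}
The sum of $u(-b)-u(-a)$ over the gaps with $-N\le a<0$ telescopes. By the
renewal theorem it tends to $\eta(0)-\rho_F$ as $N\to\infty$. Hence
\begin{equation}
\Cov(\eta(0),f)=\rho_F\sum_{n\ge1}I_n(\varphi_{-n}),\qquad
I_n(\varphi)=\sum_jp(j)\,[u(n-j)-u(n)]\,\varphi(j). \label{In}
\end{equation}

Kaluza's theorem \cite{Kal} states that the reciprocal of a power series
with positive log-convex coefficients has nonpositive coefficients after the
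constant term. Since $\sigma_0\le1$, the sequences $p$ and $\bar p$ are
log-convex. As $\bar p*u=1$, it follows that $d(n)=u(n-1)-u(n)\ge0$ for
$n\ge1$. Also $\sum_nd(n)\le1$ and $(\bar p*d)(n)=\bar p(n)$ for $n\ge1$.
The partial sums
\[
c_n(i)=\sum_{j\le i}p(j)[u(n-j)-u(n)]
\]
increase up to $i=n$ and equal $u(n)\bar p(i)$ from there on. Thus
$0\le c_n(i)\le\bar p(i\vee n)$. Fix $0<r<1$ and split Eq.~(\ref{In}) at
$n=rL$.

(i) \emph{Terms with $n>rL$.} Put $v=u-\rho_F$, which decreases to zero. The
difference between $u(n-j)-u(n)$ and $-\rho_F\mathbf 1_{j>n}$ is
$v(n-j)-v(n)$ for $j\le n$, and $-v(n)$ for $j>n$. Using
$c_n(n)\le\bar p(n)$, its mean square under $p$ is at most
$2v(N)\bar p(n)+Np(n-N)$ for any $N<n$. Letting $L\to\infty$ and then
$N\to\infty$, the sum of these mean squares over $n>rL$ is $o(N_L)$. By
Eq.~(\ref{bessel}), these terms contribute
$-\rho\int_{a<-r,\,b>0}g\,d\Lambda$ to the limit (\ref{tag}). Weak
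convergence applies here because the region has finite measure, with
uniformly small tails.

(ii) \emph{Terms with $n\le rL$.} Suppose first that $\varphi$ has finite
support, and let $\psi=\varphi-\mathsf p\varphi$. Then
$\varphi(i)=\sum_{j\ge0}u(j)\psi(i+j)$, and so
$\varphi(i)-\varphi(i+1)=\psi(i)-\sum_{j\ge1}d(j)\psi(i+j)$. The properties
of $d$ give $\sum_{i<j}\bar p(i\vee n)d(j-i)\le\bar p(j\vee n)$. Summation
by parts yields
\begin{equation}
|I_n(\varphi)|=\Big|\sum_ic_n(i)[\varphi(i)-\varphi(i+1)]\Big|
\le2\sum_j\bar p(j\vee n)|\psi(j)| . \label{hardy}
\end{equation}
Let $\theta$ equal $1$ up to $L$, vanish beyond $2L$, and be linear in
between. Apply Eq.~(\ref{hardy}) to $\theta\varphi_{-n}$. The commutator of
$\theta$ with $\mathsf p$ is controlled by
\[
\sum_{i<j}\bar p(i)\,p(j-i)\,[\theta(i)-\theta(j)]\lesssim
p(j)\mathbf 1_{j>L}.
\]
Indeed, only $i<2L$ contributes. For $i\le j/2$ we use
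$p(j-i)\lesssim p(j)$. For $i>j/2$ we use $\bar p(i)\lesssim L^{-\alpha}$
and $\theta(i)-\theta(j)\le(j-i)/L$. Bounding $I_n((1-\theta)\varphi_{-n})$
directly, we arrive at
\[
|I_n(\varphi_{-n})|\lesssim\sum_{j\le2L}\bar p(j\vee n)|\psi_{-n}(j)|
+\sum_{j>L}p(j)|\varphi_{-n}(j)| .
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{bessel}) now give
\[
\Big(\sum_{n\le rL}|I_n(\varphi_{-n})|\Big)^2\lesssim N_L\Big[r\Var f+
L^2\En(f)\int_0^r\!dz\int_0^2\!dx\,\frac{x^c}{(x\vee z)^{2c-2}}\Big].
\]
The integrand is homogeneous of degree $2-c>-2$, so the integral vanishes as
$r\to0$. This proves Eq.~(\ref{tag}). The same estimates with $r=1/2$ give,
for every local $f$,
\begin{equation}
\Cov(\eta(0),f)^2\lesssim N_L\,[\Var f+L^2\En(f)]. \label{apriori}
\end{equation}

\subsection{\label{trial}Trial functions}

We now show that the bounds (\ref{liminf}) are sharp for each
$g\in C_c^\infty(\Omega)$ and every $c>2$. Let $g$ be supported in
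$|a|,|b|<r_1$, $b-a>r_0$. Take the largest $n$ with $m_{n+1}\le L$, and put
$B=L/m_n$. Then $B\to\infty$ and $B\lesssim m_n^{3\delta}$. Summing over the
level $n$ blocks $J$ in the window $[-r_1L,r_1L]$, with centers $x_J$,
define
\[
Y_j=\frac1L\sum_J\Big(\frac{x_J}{L}\Big)^j[h_n-M(\eta\cap J)]\quad(j=0,1),
\qquad
f^0=g\Big(\frac{Y_1}{Y_0}-\frac{Y_0}2,\ \frac{Y_1}{Y_0}+\frac{Y_0}2\Big).
\]
Thus $f^0$ is a smooth compactly supported function of $(Y_0,Y_1)$, equal to
zero for $Y_0\le r_0$. In particular $L|\nabla_xf^0|$ is bounded. We
estimate it for a fixed grid and average over the grid at the end.

(i) \emph{Values.} Two gaps longer than $m_n$ meet the window with
probability $O((Lm_n^{-\alpha})^2)$. Six nonempty deficient blocks occur
with probability $O((Bq_n)^3)$: fix the second, fourth and sixth, and renew
at a contact before each of them. For small $\delta$ both probabilities are
$o(N_L)$, by Eq.~(\ref{q}).

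Outside these events at most one gap longer than $m_n$ meets the window. If
its scaled endpoints, clipped to the window, are $a$ and $b$, then
\begin{equation}
Y_0=b-a+o(1),\qquad Y_1=(b^2-a^2)/2+o(1), \label{Y}
\end{equation}
uniformly. If there is none, $Y_0=o(1)$. Hence $f^0-O_g=o(1)$. Both
functions vanish unless the gap is longer than $r_0L/2$, which has
probability $O(N_L)$. Since both are bounded, $\E(f^0-O_g)^2=o(N_L)$.

(ii) \emph{Gradients.} If $\nabla_xf^0\ne0$, then $x$ is $n$-pivotal and at
least $r_0B/2$ blocks are deficient. As in Sec.~\ref{mass}, either a gap
leaving the block of $x$ is longer than $r_0L/8$, or a block beyond these
two gaps is deficient. The expected number of contacts of the second kind is
$O(L\pi_nBq_n)$. For small $\delta$ this is $o(N_L)$, by Eqs.~(\ref{q}) and
(\ref{pi}).

For the first kind, let the long gap begin at distance $j$ from $x$, with
$m_k\le j<m_{k+1}$. Then $x$ is $k$-pivotal, an event decided before the gap
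begins. The joint probability is at most
$\pi_k\bar p(r_0L/8)\lesssim j^{-1-\delta}L^{-\alpha}$. Contacts with $j>R$
therefore contribute $O(R^{-\delta}N_L)$ to $L^2\En(f^0)$.

There remain boundedly many contacts within distance $R$ of a long gap, and
for these the exceptional events in (i) are negligible. At the right fork,
Eq.~(\ref{Y}) and the chain rule give
\[
L\nabla_{x_i}f^0=\partial_bg\;\big[M(\eta\cap J)-M(\eta\cap J\setminus x_i)
\big]+o(1),
\]
where $J$ is the block of $x_i$. The bracket depends on $O(m_n)$ gaps. Their
law is within $O(Fm_n)=o(1)$ of the law at $F=0$ in total variation. By
Eq.~(\ref{om0}), the grid average of the bracket converges boundedly to
$\omega_i^0$. The left fork is symmetric.

Let $R\to\infty$ after $L\to\infty$. For the grid average of $f^0$, which we
again denote by $f^0$, we obtain
\[
\Xi^+=\partial_bg\;\omega^0,\qquad \Xi^-=-\partial_ag\;\omega^0,\qquad
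\frac{L^2\En(f^0)}{N_L}\to\|\omega^0\|^2\int|\nabla g|^2d\Lambda .
\]

(iii) \emph{Correction.} For $\chi$ as in Eq.~(\ref{Dloc}), add the local
function
\[
f^1=\frac1L\sum_{(a,b)}\big[\partial_bg\;\chi(\ell^b)
-\partial_ag\;\chi(\ell^a)\big],
\]
with the derivatives taken at $(a/L,b/L)$. When a long gap absorbs a
neighboring gap of length $\ell$, these derivatives change by
$O(\min(1,\ell/L))$, whose mean square tends to zero. Pairs of long gaps are
negligible as before. Thus $L\nabla f^1$ differs from the test field
$[\partial_bg\,\nabla\chi]^+-[\partial_ag\,\nabla\chi]^-$ by a field of
vanishing norm. Also $\E(f^1)^2=o(N_L)$.

Let $f$ be $f^0+f^1$ minus its mean. Since $\E(f-O_g)^2=o(N_L)$, we have
$g_L\to g$. Expanding the square in $\En(f)$, we conclude that
\begin{equation}
\frac{\Var f}{N_L}\to\int g^2d\Lambda,\qquad
\frac{L^2\En(f)}{N_L}\to\|\omega^0+\nabla\chi\|^2\int|\nabla g|^2d\Lambda .
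\label{limsup}
\end{equation}
By Eq.~(\ref{Dloc}), the prefactor can be made arbitrarily close to $D$.

\subsection{Connection to the quantum Coulomb problem}

In Eq.~(\ref{res}) take $X=O_w-\E O_w$ with $w\in C_c^\infty(\Omega)$, or
take $X=\eta(0)-\rho_F$ if $c<4$. For admissible sequences with $g_L\to g$
weakly, $\E[Xf]/N_L$ tends to
\[
\mathcal L(g)=\int wg\,d\Lambda\qquad\text{or}\qquad
\mathcal L(g)=-\rho\int_{a<0<b}g\,d\Lambda,
\]
by the definition of $g_L$ and by Eq.~(\ref{tag}), respectively. Near
maximizers are admissible, by $\Var O_w=O(N_L)$ or by Eq.~(\ref{apriori}).
Equation~(\ref{liminf}) now bounds the supremum from above.
Equation~(\ref{limsup}) and the density of $C_c^\infty(\Omega)$ give the
matching lower bound. The right side of Eq.~(\ref{res}), divided by $N_L$,
therefore converges to
\begin{equation}
\sup_{g\in\mathcal W}\Big\{2\mathcal L(g)-\beta\int g^2d\Lambda
-D\int|\nabla g|^2d\Lambda\Big\}. \label{limres}
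\end{equation}

In terms of size and center,
$|\nabla g|^2=2(\partial_xg)^2+\frac12(\partial_yg)^2$. The substitution
$g=x^\mu e^{-\epsilon x}\Psi$, which corresponds to that of Ref.~\cite{FM},
maps $L^2(\Lambda)$ unitarily onto $L^2(dx\,dy)$. Integration by parts gives
\[
D\int|\nabla g|^2d\Lambda=4D\int\Psi\Big(H-\frac18\partial_y^2\Big)\Psi\,
dx\,dy .
\]
This is the quadratic form of the semigroup $P_{4Dt}$. For the first choice
of $X$, Eq.~(\ref{limres}) is thus the Laplace transform of
$\int wP_{4Dt}w\,d\Lambda$.

For the second choice, the indicator of $|y|<x/2$ has Fourier transform
$\sin(Qx)/Q$ at wave number $2Q$. Expansion in the states $\Psi_k$ shows
that Eq.~(\ref{limres}) is the Laplace transform of
$\rho^2\mathcal G_\epsilon(4Dt)$. To justify the expansion, restrict
$\mathcal L$ to $r<x<1/r$ and let $r\to0$. The restrictions converge in the
dual of $\mathcal W$, and the integral $\mathcal A$ converges absolutely for
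$Q\ne0$.

The continuity theorem for Laplace transforms gives convergence of the time
integrals of the correlations. Autocorrelations of a reversible process are
nonincreasing, and the limits are continuous, so the convergence holds at
each $t>0$. Polarization gives Eq.~(\ref{main1}) for $g\ne g'$. This
completes the proof of the theorem.

\section{\label{disc}Discussion}

\subsection{Below $T_m$ for $\epsilon<0$}

The scattering states are the regular Coulomb functions \cite{AS},
\[
\Psi_k(x)=\sqrt{2/\pi}\;C_\zeta\,(kx)^{\mu+1}e^{-ikx}\,
{}_1F_1(\mu+1-i\zeta;2\mu+2;2ikx),
\]
with $\zeta=\mu|\epsilon|/k$ and
$C_\zeta=2^\mu e^{-\pi\zeta/2}|\Gamma(\mu+1+i\zeta)|/\Gamma(2\mu+2)$. The
Laplace transform of ${}_1F_1$ gives, with $z=|\epsilon|+i(k-Q)$,
\begin{equation}
\mathcal A(k,Q)=\sqrt{\frac2\pi}\,\frac{C_\zeta k^{\mu+1}}{Q}\,
\operatorname{Im}\Big[z^{-2}\,{}_2F_1\Big(\mu+1-i\zeta,2;2\mu+2;
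\frac{2ik}{z}\Big)\Big].
\end{equation}
Choose $L=1/F$. As $T\uparrow T_m$ at fixed $F^2t$, the theorem gives
\begin{equation}
C(t)\sim\kappa\rho^3F^{c-2}\,\mathcal G_{-1/2}(4DF^2t).
\end{equation}
The edge of the Coulomb continuum sets the time scale
$2/(DF^2)\propto(T_m-T)^{-2}$. The divergence found for one bubble in
Ref.~\cite{FM} thus holds for the interacting chain.

\subsection{At $T_m$ for $\epsilon=0$}

Here $\Psi_k=(kx)^{1/2}J_{\mu+1/2}(kx)$. Poisson's integral for the Bessel
function gives
\[
\int_0^\infty x^{-\mu-1/2}J_{\mu+1/2}(kx)\cos(Qx)\,dx=
\frac{\sqrt\pi\,(k^2-Q^2)_+^{\mu}}{(2k)^{\mu+1/2}\,\Gamma(\mu+1)} .
\]
Differentiating in $Q$, we find
$\mathcal A=2^{1/2-\mu}\sqrt\pi\,k^{-\mu}(k^2-Q^2)_+^{\mu-1}/\Gamma(\mu)$.
In Eq.~(\ref{G}) we put $Q=kv$ and integrate over $k$. For $2<c<4$ and
$t\to\infty$ the result is
\begin{equation}
C(t)\sim\frac{\kappa\rho^3\,(8Dt)^{1-c/2}}{(c-2)\,\Gamma(c/2)}
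\int_0^1\Big[\frac{(1-v^2)^2}{1+v^2}\Big]^{c/2-1}dv . \label{crit}
\end{equation}

\subsection{Comparison to the one-bubble theory}

Equation~(\ref{crit}) proves the exponent of Refs.~\cite{BKM1,BKM2} for the
present many-bubble dynamics, arbitrarily close to $c=2$. This supports the
finite size interpretation of the deviations seen in Ref.~\cite{BKM2}, where
a close variant of the model was simulated.

The amplitude contains three further effects. First, the bare fork diffusion
constant, equal to one in our units, is replaced by $D\ge\rho^{-2}>1$.
Second, the helical regions contain small bubbles, which gives the factor
$\rho^3$. Third, a bubble can drift off the tagged pair without closing, and
can return to it. The integral over $Q$ accounts for this, whereas
Refs.~\cite{FM,BKM2} express $C(t)$ through a survival probability.

\section{\label{summ}Summary and Conclusion}

We have shown that the quantum Coulomb problem is the exact scaling limit of
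the Poland-Scheraga dynamics with nucleation, splitting and merging, at and
below a first order melting transition. The limit is diffusive even when the
fork jumps have infinite variance. For $2<c<4$ it determines the base pair
autocorrelation throughout the critical region, including the amplitude of
the power law at $T_m$.

The constant $D$ is characterized by a variational formula but is not known
in closed form, and we have not obtained a rate of convergence. Temperatures
above $T_m$, exponents $c\le2$, sequence disorder and helical constraints
are not covered by the present analysis.

\end{document}
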